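\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\IDLA}{\operatorname{IDLA}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Perfect simulation of internal DLA]{Perfect simulation of internal DLA in a window, in polylogarithmic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the occupancy of any fixed number of sites in an internal DLA cluster at time~$t$ can be sampled exactly, in every dimension $d\ge2$, in expected time polynomial in $\log t$. Published algorithms build the whole cluster and take time at least of order~$t$.
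\end{abstract}

\maketitle

\section{Introduction, background, and motivation}

\subsection{Internal DLA in general}

In \emph{internal diffusion-limited aggregation} (internal DLA), particles are emitted from the origin of $\ZZ^d$, $d\ge2$, at the times of a Poisson process of rate~$1$. Each one instantly performs a simple random walk until it stands on a vacant site, and settles there. Write $A(t)$ for the set of sites occupied at time~$t$.

The model is due to Meakin and Deutch~\cite{MD} and to Diaconis and Fulton~\cite{DF}. Lawler, Bramson, and Griffeath~\cite{LBG} proved that its limit shape is a ball. We need two known facts. Let $B_a=\{x\in\ZZ^d:|x|<a\}$, and let $\omega_d$ be the volume of the unit ball.
\begin{enumerate}
\item[(i)] \emph{Abelian property} \cite[Theorem~4.1]{DF}. Suppose the steps out of each site are read from a stack attached to that site. Then the final cluster does not depend on the order in which unsettled particles move.
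\item[(ii)] \emph{Outer bound} (Jerison, Levine, and Sheffield~\cite{JLS2,JLSd}). For every $\gamma$ there is $a$ such that, for all large~$s$, the cluster of the first $\lfloor\omega_ds^d\rfloor$ particles lies in $B_{s+a\log s}$ with probability at least $1-s^{-\gamma}$.
\end{enumerate}

\subsection{Skipping the history}

Moore and Machta~\cite{MM} asked how much of the history of this process must be simulated in order to produce its outcome. They showed that computing the cluster from \emph{given} walks is complete for comparator circuits, and observed numerically that random clusters are much easier to generate in parallel.

We consider the question for a window. Let $Z$ be a finite set of sites, for example a box that straddles the edge of the cluster. How much work does it take to draw $A(t)\cap Z$ from its exact law? Our main result, Theorem~\ref{T:main}, is that
\[
C\,(|Z|\log t)^C
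\]
operations suffice on average, where $C$ depends only on~$d$. No preprocessing is needed.

We use the customary real-number model of random variate generation~\cite{Devroye}. Uniform draws, arithmetic, comparisons, elementary functions, and rounding of numbers of polynomial size each cost one operation. Two limitations should be stated. The theorem concerns the cluster at a fixed time, and we do not treat the version with a prescribed number of particles. Also, our exponent~$C$ is far too large for practical use.

\subsection{A quick review of earlier algorithms}

Direct simulation takes about $t^{1+2/d}$ steps. Friedrich and Levine~\cite{FL} guess the number of departures from each site and then correct the guess. Their output is exact, and their observed running time in the plane is about $t^{3/2}$. Bringmann, Kuhn, Panagiotou, Peter, and Thomas~\cite{BKPPT} obtained the best published bound that we know, $O(t\log^2t)$ in the plane. These methods account for every particle, even when only one site is wanted.

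\subsection{Our approach}

There are two obstacles to a local algorithm.
\begin{enumerate}
\item[(i)] The number of particles that reach~$Z$ depends on all the absorptions in the interior.
\item[(ii)] A particle can graze the boundary far away and then jump to~$Z$. Whether it survives the grazing depends on the cluster there, and so on.
\end{enumerate}

For (i), we give each site an exponential capacity. Given the capacities in a large ball, the particles leaving that ball form a Poisson process. Up to a residual that is almost always absent, its intensity depends only on a few polynomial moments in each cube of a Whitney decomposition. We sample those moments directly, and only for the cubes that we need.

For (ii), we first move the particles that are near~$Z$. We put the others in random order and look for the \emph{last} one whose walk would visit~$Z$. Usually there is none. If there is one, the later particles are irrelevant and the earlier ones are still unconditioned. We therefore add its path to~$Z$ and repeat. As in dominated coupling from the past~\cite{PW,KM}, we search backwards until the answer is determined and then compute forwards.

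\subsection{Outline and conventions}

Section~\ref{S:cap} introduces the capacities. Sections \ref{S:source} and~\ref{S:moments} replace the interior by a source that can be evaluated locally. Section~\ref{S:dom} samples the particles from that source which reach a given site, and Section~\ref{S:layer} controls the rest. The algorithm is assembled in Section~\ref{S:algo} and its cost is bounded in Section~\ref{S:time}. Section~\ref{S:lit} discusses related work.

Constants $c,C$ depend only on $d$, and \emph{polylog} means $O((\log t)^C)$. We assume $t$ large, since direct simulation handles bounded~$t$. Set
\begin{gather*}
L=\lceil\log t\rceil^2,\qquad \kappa=(L+1)^d,\qquad r=(t/\omega_d)^{1/d},\qquad R=r-\kappa^8,\\
I=B_R,\qquad B=B_{R+\kappa^{40}},\qquad w(x)=R-|x|.
\end{gather*}
Note that $L\le\sqrt\kappa$.

Let $\Delta f(x)$ be the average of $f$ over the neighbors of $x$, minus $f(x)$. For finite $S$, let $\partial S$ be its outer boundary and $G_S$ the Green function of the walk killed on leaving~$S$. We identify measures with functions. The \emph{sweep} of $\mu$ out of~$S$ is
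\[
H_S\mu=\mu+\Delta G_S\mu ,
\]
the exit distribution of the walk with initial measure~$\mu$.

In rare cases we use \emph{slow} routines, such as direct simulation and linear algebra on~$B$. Fix $q=q(d)$ so that each has expected cost $O((t+|A(t)|)^q)$. A probability is \emph{negligible} if it is $O(t^{-q})$.

\section{Random capacities and rare events}\label{S:cap}

\subsection{An obstacle problem}

Let $S$ be finite and let $\mu\ge0$ have finite support. Write $\IDLA(S,\mu)$ for the law of the cluster grown from $S$ by a Poisson process of particles of intensity~$\mu$. Thus $A(t)$ has law $\IDLA(\emptyset,t\delta_0)$. Let $(E_x)$ be independent standard exponential variables, the \emph{capacities}.

\begin{proposition}\label{P:cap}
Almost surely there is a unique finitely supported $v\ge0$ with
\begin{equation}\label{obstacle}
\mu+\Delta v\le E\one_{S^c},\qquad\text{with equality where $v>0$.}
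\end{equation}
The set $S\cup\{v>0\}$ has law $\IDLA(S,\mu)$.
\end{proposition}

\begin{proof}
The difference of two solutions is subharmonic where it is positive, which gives uniqueness.

Release the particles at independent uniform times in $[0,1]$. The cluster $(S_s)$ is then a Markov jump process that adds $x\notin S_s$ at rate $H_{S_s}\mu(x)$. By lack of memory, we may construct it by adding $x$ when its integrated rate reaches~$E_x$. Put $v=\int_0^1G_{S_s}\mu\,ds$. Then $\mu+\Delta v=\int_0^1H_{S_s}\mu\,ds$. This is $0$ on~$S$, equals $E_x$ at added sites, and is less than $E_x$ elsewhere. Finally, $v$ vanishes off $S_1$ and is positive at every site added before time~$1$.
\end{proof}

The proof also gives a slow routine for computing the cluster from the capacities. Put $\nu=t\delta_0-E\one_I$.

\begin{corollary}\label{C:cox}
Condition on the capacities in~$I$. If $G_I\nu>0$ on $I$, then $A(t)$ has conditional law $\IDLA(I,H_I\nu)$.
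\end{corollary}

\begin{proof}
Let $u=G_I\nu$. The measure $H_I\nu$ is carried by $\partial I$, where it equals $\Delta u\ge0$. Let $v$ solve \eqref{obstacle} for $(I,H_I\nu)$. Equality holds on all of~$I$, because $\Delta v\ge0$ wherever $v=0$. Hence $u+v$ solves \eqref{obstacle} for $(\emptyset,t\delta_0)$, and $\{u+v>0\}=I\cup\{v>0\}$.
\end{proof}

\subsection{Planting}

We shall have to decide whether a rare event occurs without examining the whole system. Call an event $F$ concerning a random object~$X$ \emph{$\eta$-plantable} if some slow routine returns either nothing or a value of~$X$, with
\[
\PP(\text{it returns a value in }\cdot\,)=\eta^{-1}\PP(X\in\cdot\,,\ F).
\]
If we call that routine with probability $\eta$, we obtain a value with probability exactly $\PP(F)$. The value then has the law of $X$ given~$F$.

All our events are decidable in polynomial time, and the following rules apply. The second is the device of Karp, Luby, and Madras~\cite{KLM}.
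\begin{enumerate}
\item[(P1)] Suppose we can compute $\EE e^T$ and sample the law tilted by $e^T$. Then $\{T>a\}$ is $\eta$-plantable for $\eta\ge e^{-a}\EE e^T$. Indeed, return a tilted sample with probability $\one(T>a)e^{-T}\EE e^T/\eta$.
\item[(P2)] If $F\subset\bigcup F_i$ and $F_i$ is $\eta_i$-plantable, then $F$ is $\sum\eta_i$-plantable. Choose $i$ with probability proportional to $\eta_i$, plant $F_i$, and keep the value if $F$ occurs and no earlier $F_j$ does.
\item[(P3)] If $F$ is $\eta$-plantable and $\PP(F')$ is computable, then under $\PP(\cdot\mid F')$ it is $\eta'$-plantable for every $\eta'\ge\eta/\PP(F')$. Plant $F\cap F'$ and thin.
\end{enumerate}

\section{An equivalent source}\label{S:source}

The measure $\nu$ is signed and involves every capacity in~$I$. We now replace it by a nonnegative measure with nearly the same sweep.

\begin{lemma}\label{L:poly}
Let $h\ge0$ be harmonic on $\{|x-x_0|_\infty<a\}$. For integers $1\le k\le a/8$ and $1\le s\le a/4$, there is a polynomial $p$ of degree less than~$k$ with
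\[
|h-p|\le C(C_1s/a)^k\,h(x_0)\qquad\text{on }\{|x-x_0|_\infty\le s\}.
\]
Here $C_1$ depends only on $d$.
\end{lemma}

\begin{proof}
We use the Harnack inequality and the gradient estimate for discrete harmonic functions \cite[Section~1.7]{Lawler}. The first gives $h\le Ch(x_0)$ up to distance $a/2$. The second bounds a first difference by $C/j$ times the maximum modulus within distance~$j$. Applying it $k$ times with $j=\lfloor a/4k\rfloor$ bounds all $k$th differences by $C(Ck/a)^kh(x_0)$ up to distance $a/4$.

Let $p$ be Newton's forward difference polynomial at the lowest corner of the small cube. Expanding along a monotone path from that corner writes $h-p$ as a sum of at most $\binom{2ds}{k}\le(2eds/k)^k$ differences of order~$k$.
\end{proof}

\subsection{Cubes and moments}

Consider the dyadic lattice cubes $W$ whose side $b$ satisfies $b\ge\kappa^5$ and $Lb\le\min_Ww$. Let $\mathcal W$ be the family of maximal ones, and let $I_0$ be the part of $I$ that they do not cover. By maximality,
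\begin{equation}\label{whitney}
Lb\le w\le3Lb\ \text{ on }W\in\mathcal W,\qquad w\le4L\kappa^5\ \text{ on }I_0 .
\end{equation}
Let $x_W$ be a corner of $W$. Put $W^*=\{|x-x_W|_\infty<C_2b\}\subset I$, where $C_2\ge\max(4,2C_1)$ is a fixed integer.

Let $P_W$ be the orthogonal projection in $\ell^2(W)$ onto polynomials of degree at most $L$ in each variable. Let $e_{W,1},\dots,e_{W,\kappa}$ be the product basis of orthonormal polynomials. By Markov's polynomial inequality, a polynomial of degree at most $L$ on $[0,b-1]$ has at least half its maximum modulus at $cb/L^2$ integers. Hence $|e_{W,j}|\le(CL)^db^{-d/2}$, and the vectors $v_x=(e_{W,j}(x))_{j\le\kappa}$ satisfy
\begin{equation}\label{vx}
|v_x|\le C\kappa^{3/2}/b .
\end{equation}

Put $\xi=E-1$ and $M_W=\sum_{x\in W}\xi_xv_x$. Call the capacities \emph{typical} if
\[
\xi_x\le L\ \text{ for all }x\in I,\qquad |M_W|_\infty\le L\ \text{ for all }W\in\mathcal W.
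\]
For any unit vector $e$ we have $\EE\exp(\ip e\xi/2)\le\exp(1/4)$. By (P1) and (P2), failure to be typical is $\eta_0$-plantable with $\eta_0=t^2e^{-L/2}$. For typical capacities,
\begin{equation}\label{Pxi}
|P_W\xi(x)|=|M_W\cdot v_x|\le C\kappa^{5/2}/b\le1 .
\end{equation}

Set $\varepsilon=t^{-q-2}$ and $\pi_W=\varepsilon\delta_{x_W}+P_W\xi-\xi\one_W$. Let $h\ge0$ be harmonic on $W^*$. Lemma~\ref{L:poly}, with $k=L+1$, gives
\[
|\ip{P_W\xi-\xi\one_W}{h}|\le\|\xi\|_{\ell^2(W)}\|h-P_Wh\|_{\ell^2(W)}\le CLb^d2^{-L}h(x_W).
\]
Consequently, for typical capacities,
\begin{equation}\label{resid}
0\le\ip{\pi_W}h\le2\varepsilon h(x_W).
\end{equation}

\subsection{The point source}

Let $\alpha=1/(4d+8)$ and $\rho=R^{1-2\alpha}$, and put $W_0^*=\{|x|_\infty<R^{1-\alpha}\}$. For a constant $k_0>d+5$, choose
\[
\chi(y)=(1-|y|^2)_+^{k_0}\times(\text{a polynomial in }|y|^2)
\]
with integral $1$ and vanishing moments of orders $1,\dots,k_0$. This amounts to solving a linear system with a positive definite Gram matrix. Put $\chi_\rho(x)=\rho^{-d}\chi(x/\rho)$ and
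\[
\pi_0=(t+\varepsilon)\delta_0-t\chi_\rho .
\]

By Poisson summation, the lattice moments of $\chi_\rho$ in the variable $x/\rho$, up to order $k_0$, differ from the continuous ones by $O(\rho^{1-k_0})$. Let $h\ge0$ be harmonic on $W_0^*$, and apply Lemma~\ref{L:poly} with $s=\lceil\rho\rceil$ and $k=k_0$. The coefficients of $p(\rho\,\cdot)$ are $O(h(0))$, so
\[
|\ip{t\delta_0-t\chi_\rho}h|\le Ct(R^{-\alpha k_0}+\rho^{1-k_0})h(0).
\]
We fix $k_0$ so large that this is at most $\varepsilon h(0)$. Then \eqref{resid} holds also for $\pi_0$, with base point~$0$.

\subsection{A positive background}

For $R\le a\le2R$ define
\[
y_a(x)=\frac{a^2-|x|^2}{2a},\qquad \psi_a=y_a\Bigl(1+\log\frac a{y_a}\Bigr).
\]
The continuous Laplacian of $-\psi_a$ is $|x|^2/(a^2y_a)+(d/a)\log(a/y_a)$, and the fourth derivatives of $\psi_a$ are $O(y_a^{-3})$. So for $|x|\le a-L+1$,
\begin{equation}\label{psi}
c/y_a\le-\Delta\psi_a\le C/y_a,\qquad 1\le\psi_a\le Cy_a\log t .
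\end{equation}

Let $\Phi$ be the radial fundamental solution with $\Phi'(s)=-2/(\omega_ds^{d-1})$. Define
\[
\widetilde U=t\,\Phi*\chi_\rho+|x|^2-\kappa^7\psi_{R+L}-c_0,\qquad U=\widetilde U\one_I,
\]
where the convolution is continuous and $c_0$ makes $\widetilde U$ vanish at radius~$R$. The function $\Phi*\chi_\rho$ is a polynomial up to radius $\rho$ and equals $\Phi$ beyond, so $U$ is explicit.

For $\rho\le s\le R+1$, the radial derivative of $\widetilde U$ is at most
\[
-2s\bigl((r/s)^d-1\bigr)+\kappa^7\log t\le-2(r-s).
\]
It follows that
\begin{equation}\label{Ulow}
U\ge w^2\ \text{ on }I\setminus B_\rho,\qquad \widetilde U\le0\ \text{ on }\partial I .
\end{equation}
Also $|\widetilde U|\le C\kappa^8$ where $|w|\le3$.

Let $\beta=t\chi_\rho-\one_I+\Delta U$, and abbreviate $y=y_{R+L}$, which is comparable to $w+L$. Taylor's formula gives $t\Delta(\Phi*\chi_\rho)=-t\chi_\rho+O(t\rho^{-d-2})$, and the error is $O(R^{-3/2})$. With \eqref{psi} and \eqref{Ulow} we obtain
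\begin{equation}\label{beta}
\beta\ge c\kappa^7/y\ \text{ on }I,\qquad 0\le\beta\le C\kappa^8L/y\ \text{ on }I\cup\partial I .
\end{equation}
Elsewhere $\beta=0$. Our equivalent source is
\begin{equation}\label{lambda}
\lambda=\beta-\xi\one_{I_0}-\varepsilon\delta_0-\sum_{W\in\mathcal W}(P_W\xi+\varepsilon\delta_{x_W}).
\end{equation}
With $\pi=\pi_0+\sum_W\pi_W$, the definitions give
\begin{equation}\label{decomp}
\nu+\Delta U=\lambda+\pi .
\end{equation}
From now on $\mu$ denotes $H_I\lambda$.

\begin{proposition}\label{P:source}
For typical capacities the following hold.
\begin{enumerate}
\item[(a)] $0\le\lambda\le-\kappa^9\Delta\psi_{R+L}$ on $I\cup\partial I$, and $\mu\le\kappa^{10}$.
\item[(b)] $H_I\nu=\mu+H_I\pi$, where $H_I\pi\ge0$ has mass at most $t^{-q}$.
\item[(c)] $G_I\nu>0$ on $I$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By \eqref{whitney} and \eqref{Pxi}, we have $|P_W\xi|\le C\kappa^3/y$ on $W$ and $|\xi|\le C\kappa^6/y$ on $I_0$. The bounds on $\lambda$ now follow from \eqref{psi} and \eqref{beta}. They imply $G_I\lambda\le\kappa^9\psi_{R+L}$. Hence $\mu(z)\le\kappa^9\psi_{R+L}(z)\le\kappa^{10}$ for $z\in\partial I$.

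(b) Since $U$ vanishes off $I$, we have $G_I\Delta U=-U$ and $H_I\Delta U=0$. Sweep \eqref{decomp}, and apply \eqref{resid} to the exit probabilities and to $h=1$.

(c) By \eqref{decomp},
\[
G_I\nu=(U+G_I\pi_0)+G_I\lambda+\sum_WG_I\pi_W .
\]
If $x\notin W^*$, then $G_I\pi_W(x)\ge0$ by \eqref{resid} with $h=G_I(x,\cdot)$. By \eqref{whitney}, only boundedly many $W^*$ contain~$x$. For each of these, the standard bound $\sum_{z\in W}G_I(x,z)\le Cb^2\log t$ gives
\[
G_I\pi_W(x)\ge-CLb^2\log t\ge-Cw(x)^2/\sqrt L .
\]

It remains to show that $F=U+G_I\pi_0$ is at least $w^2/3$. Outside $W_0^*$ we have $F\ge w^2$, by \eqref{resid} and \eqref{Ulow}. Inside,
\[
-\Delta F=(t+\varepsilon)\delta_0-1-\beta\ge-2,
\]
so $F-2|x|^2$ is superharmonic there. The minimum principle gives $F\ge(1-o(1))R^2$ on $W_0^*$.
\end{proof}

\section{Evaluating the source}\label{S:moments}

Given that the capacities are typical, the vectors $M_W$ and the variables $\xi_x$, $x\in I_0$, are independent. By \eqref{lambda}, each value of $\lambda$ depends on at most one of them. We draw each when it is first needed and store it. The next result shows that a value of~$\lambda$ then costs polylog expected time.

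\begin{proposition}\label{P:moments}
The vector $M_W$ can be drawn from its conditional law in polylog expected time.
\end{proposition}

\begin{proof}
Condition the capacities in $W$ only on being at most $T=L+1$, and let $f$ be the resulting density of $M_W$. We want $f$ restricted to $|z|_\infty\le L$. Propose $z$ from the standard normal density $\varphi$ restricted to that box, so that $|z|\le\kappa$. We shall construct $Y\in[\frac12,\frac32]$ with mean $f(z)/\varphi(z)$, and accept $z$ with probability $Y/2$.

The moment generating function of $\xi_x$ is
\[
m(s)=\frac{e^{-s}(1-e^{-(1-s)T})}{(1-s)(1-e^{-T})}.
\]
Writing $\zeta=z+iu$, Fourier inversion gives
\[
\frac{f(z)}{\varphi(z)}=\int\varphi(u)g(u)\,du,\qquad
g(u)=\operatorname{Re}\Bigl[e^{-\zeta\cdot\zeta/2}\prod_{x\in W}m(\zeta\cdot v_x)\Bigr].
\]

For $|s|\le\frac12$ we have $\log m(s)=s^2/2+O(|s|^3+e^{-L/2})$. Orthonormality gives $\sum_x(\zeta\cdot v_x)^2=\zeta\cdot\zeta$ and $\sum_x|\zeta\cdot v_x|^2=|\zeta|^2$. By \eqref{vx}, $|v_x|\le C\kappa^{-7/2}$. Therefore
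\begin{equation}\label{core}
|g(u)-1|\le C\kappa^{-1/2}\le\tfrac14\qquad(|u|\le\kappa).
\end{equation}

For larger $u$, tilt $\xi_x$ by $z\cdot v_x$. The capacity becomes a truncated exponential of rate $\theta\in[\frac12,\frac32]$. The squared modulus of its characteristic function at~$s$ is
\[
\frac{1+4e^{-\theta T}(1-e^{-\theta T})^{-2}\sin^2(sT/2)}{1+s^2/\theta^2}\le\frac1{1+s^2/5}.
\]
The numbers $(u\cdot v_x)^2$ sum to $|u|^2$, and each is at most $|u|^2/(2\kappa^2)$. Concavity of the logarithm thus gives
\[
\varphi(u)|g(u)-1|\le3\Bigl(1+\frac{|u|^2}{10\kappa^2}\Bigr)^{-\kappa^2}.
\]
Let $\varphi_1$ be the product Cauchy density, so that $\varphi_1(u)\ge(4+4|u|^2)^{-\kappa}$. For $|u|>\kappa$ we find
\begin{equation}\label{tail}
\frac{\varphi(u)|g(u)-1|}{\varphi_1(u)}\le3(40\kappa^2)^\kappa(1.1)^{\kappa-\kappa^2}\le\tfrac14e^{-\kappa}.
\end{equation}

Draw independently $u\sim\varphi$, $u'\sim\varphi_1$, and a Bernoulli variable $J$ of mean $e^{-\kappa}$. Set
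\[
Y=1+(g(u)-1)\one(|u|\le\kappa)+Je^\kappa\frac{\varphi(u')(g(u')-1)}{\varphi_1(u')}\one(|u'|>\kappa).
\]
This has the required mean, and by \eqref{core} and \eqref{tail} it has the required range.

When $J=1$ we compute the product defining $g(u')$ in full, which costs $o(1)$ on average. For $|u|\le\kappa$, the first $j$ Taylor terms of $\log m$ determine $g(u)$ to within $Ct2^{-j}$. Summing these terms over $x$ means summing a polynomial of degree at most $dLj$ over a cube. The formulas for power sums do this in $(j\kappa)^C$ operations. To compare $Y/2$ with a uniform variable, increase $j$ until the comparison is decided; this is the series method~\cite[Section~IV.5]{Devroye}. The chance of going beyond $j$ is at most $Ct2^{-j}$, so the expected cost is polylog.
\end{proof}

\section{A dominating walk}\label{S:dom}

The \emph{trace} of a walk is the sequence of sites of $B\setminus I$ that it visits before leaving~$B$. Since $I$ will be occupied, we need only traces, and we may skip steps inside~$I$.

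A \emph{move} from $x\in B$ is a single step if $w(x)<L$. Otherwise it consists of $k=\lfloor w(x)^2/L\rfloor$ steps, cut short at the time $\sigma$ when the walk reaches distance $w(x)/2$ from~$x$.

\begin{lemma}\label{L:jump}
Let $X$ be the walk from $x$, where $w(x)\ge L$. For $j\le k$, the position $X_{j\wedge\sigma}$ can be drawn in polylog expected time.
\end{lemma}

\begin{proof}
Draw the multinomial counts of the $2d$ kinds of step, using a fast binomial generator \cite[Section~X.4]{Devroye}. These determine $X_j$. Except with probability $e^{-cL}$, we have $|X_j-x|\le w(x)/4$. In that case, Hoeffding's inequality for sampling without replacement~\cite{Hoeffding} bounds the conditional probability of $\{\sigma\le j\}$ by $2dke^{-L/(32d)}$.

We decide this event by comparing its conditional probability with a uniform variable. The bound settles the comparison except with probability $e^{-cL}$. In the exceptional cases we compute the conditional law of the exit by dynamic programming over count vectors, in polynomial time.
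\end{proof}

Put $\psi=\psi_{R+\kappa^{40}+L}$. For a move from $x$, with $k=\sigma=1$ in the case of a single step,
\begin{equation}\label{dynkin}
\psi(x)=\EE\psi(X_{k\wedge\sigma})+\sum_{j<k}\EE[-\Delta\psi(X_j);\,j<\sigma].
\end{equation}
By \eqref{psi}, the sum is at least $\kappa^{-81}\psi(x)$. Thus $\psi$ contracts in mean by the factor $1-\kappa^{-81}$ at each move. Since $1\le\psi\le t$ on~$B$,
\begin{equation}\label{moves}
\PP(\text{the walk is still in $B$ after $j$ moves})\le t(1-\kappa^{-81})^j .
\end{equation}
In particular, a trace can be drawn in polylog expected time.

\begin{proposition}\label{P:reverse}
Let $z\in B\setminus I$. Consider the Poisson process of paths $(x_0,\dots,x_j)$ in $B$ with $x_j=z$, in which each path has intensity $\lambda(x_0)(2d)^{-j}$. The traces of its paths can be drawn in polylog expected time.
\end{proposition}

\begin{proof}
Proposition~\ref{P:source}(a) and \eqref{psi} give $\lambda\le-\kappa^{50}\Delta\psi$ on~$B$. The dominating walk steps from $x$ to each neighbor $x'$ with probability $\psi(x')/(2d\psi(x))$, and dies at $x$ with the remaining probability $-\Delta\psi(x)/\psi(x)$. It is discarded if it leaves~$B$.

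Start a Poisson number of these walks from $z$, with mean $\kappa^{50}\psi(z)$. Keep a walk that dies at $x$ with probability $\lambda(x)/(-\kappa^{50}\Delta\psi(x))$, and reverse it. The factors $\psi$ telescope, leaving the stated intensity.

To make a whole move of the dominating walk at once, repeat the following until a proposal is accepted.
\begin{itemize}
\item With probability $\frac12$, propose moving to $X_{k\wedge\sigma}$. Accept with probability $\psi(X_{k\wedge\sigma})/(C\psi(x))$.
\item Otherwise choose $j<k$ uniformly and propose dying at $X_{j\wedge\sigma}$. Accept with probability $-k\Delta\psi(X_{j\wedge\sigma})\one(j<\sigma)/(C\psi(x))$.
\end{itemize}
By \eqref{psi}, one constant $C$ makes both quantities at most~$1$. By \eqref{dynkin}, each trial succeeds with probability $1/(2C)$, and the outcome has the correct law. The walk dies at each move with probability at least $\kappa^{-81}$. Lemma~\ref{L:jump} and Proposition~\ref{P:moments} now bound the cost.
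\end{proof}

A walk with initial measure $\lambda$ first leaves $I$ according to~$\mu$. So Proposition~\ref{P:reverse} lets us do two things.
\begin{enumerate}
\item[(S1)] For $z\in\partial I$, draw a Poisson variable of mean $\mu(z)$. Count the traces that consist of the single entry~$z$.
\item[(S2)] For $Z'\subset B\setminus I$, draw the traces that meet $Z'$ among those of a Poisson process of particles of intensity~$\mu$. For each $z\in Z'$, keep the traces that meet $Z'$ only at their last entry~$z$, and continue them by independent walks.
\end{enumerate}

\section{Distant particles and escaping particles}\label{S:layer}

\begin{lemma}\label{L:far}
For $a\ge R+3$ and $x\in B_a$,
\begin{equation}\label{visits}
\sum_{z\in\partial I}G_{B_a}(x,z)\le C\min(a+1-|x|,\ a-R).
\end{equation}
For $x\in B\setminus I$ and $D\ge\kappa^{41}$,
\begin{equation}\label{far}
\sum_{z\in\partial I,\ |z-x|>D}G_B(x,z)\le C\kappa^{80}/D .
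\end{equation}
\end{lemma}

\begin{proof}
Let $g$ be the $C^1$ function with $g'(0)=0$, $g''=-\one_{[R-1,R+2]}$, and $g(a+1)=0$. The function $g(|\cdot|)$ is concave, hence superharmonic on the lattice. Every $z\in\partial I$ has a neighbor whose norm is larger by at least $d^{-1/2}$, so its Laplacian at $z$ is at most $-1/(4d^2)$. Optional stopping gives \eqref{visits}.

For \eqref{far}, put $h(z)=R+\kappa^{40}+1-z\cdot x/|x|$. The function
\[
|z-x|^2+d\,h(z)(3D-h(z))
\]
is harmonic. Also $0\le h\le3D$ until the walk from $x$ leaves $B$ or reaches distance~$D$. So the walk reaches that distance within $B$ with probability at most $3dh(x)/D\le C\kappa^{40}/D$. Apply \eqref{visits} from the point reached.
\end{proof}

A particle \emph{escapes} if it leaves $B$ before settling. Escapes are very unlikely, but an exact algorithm must still account for them. The next proof adapts the flashing process of Asselah and Gaudilli\`ere~\cite{AG}.

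\begin{proposition}\label{P:escape}
Let $I\subset S\subset B_{R+2\kappa^8}$. Place at most $2\kappa^{19}$ particles on each site of $\partial I$, and give them independent walks, recorded up to their exits from~$B$. Release them into the cluster $S$ in a prescribed order. The event that some particle escapes is $t^22^{-L}$-plantable.
\end{proposition}

\begin{proof}
Let $h=\kappa^{39}$ and $a_j=R+2\kappa^8+3jh$ for $1\le j\le L$. Give each particle~$i$ an independent \emph{trial} walk. Its $j$th \emph{checkpoint} $Y_{ij}$ is its position $h$ steps after it first leaves $B_{a_j}$. Checkpoints lie in $B\setminus S$, and those with different $j$ lie in disjoint shells.

Write $p_h$ for the $h$-step transition kernel, and put
\[
T_{j,x}=\sum_ip_h(x,Y_{ij}),\qquad x\in\partial B_{a_j}.
\]
By \eqref{visits} and symmetry of the Green function, on average at most $C\kappa^{19}$ walks leave $B_{a_j}$ at any given site. The Gaussian upper bound on $p_{2h}$ then gives $\EE T_{j,x}\le C\kappa^{19}h^{-1/2}\le\frac18$. Each summand is at most $C/h\le1/(8L)$, so $\EE\exp(8LT_{j,x})\le e^{2L}$. By (P1), the event $\{T_{j,x}>\frac12\}$ is $e^{-2L}$-plantable.

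Let $F_i$ be the event that all the sums $T_{j,x}$, taken without particle~$i$, are at most $\frac12$, and yet every checkpoint of $i$ is a checkpoint of another particle. Given the other walks, $F_i$ has probability at most $2^{-L}$, by the strong Markov property. To plant it, draw the other walks and compute that conditional probability~$p$. Then, with probability $2^Lp$, draw walk $i$ conditioned on~$F_i$.

The tilted and conditioned walks just used are Doob transforms of a chain with polynomially many states (position, current shell, and steps since the last exit). So linear algebra computes them in polynomial time. Their expected lengths are polynomial too, since a Doob transform preserves the diagonal of the Green function.

Now let the particles follow their trial walks in turn, each stopping at its first vacant checkpoint or on leaving~$B$. Record the steps taken from each site in a stack, and complete the stacks with independent steps. Every stopping decision depends only on steps already taken, so the stack entries are independent and uniform. Run internal DLA on these stacks in the prescribed order, and prolong each particle's walk by fresh steps. This produces independent simple random walks, which we take as the walks in the statement.

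Suppose that no $T_{j,x}$ exceeds $\frac12$ and no $F_i$ occurs. Then every trial particle stops at a checkpoint. The recorded steps therefore leave at most one particle on each site, counting those of~$S$. The least action principle \cite[Section~3]{FL} says that internal DLA then uses only an initial part of the recorded steps at each site. None of those steps leaves~$B$, so there is no escape. Rule (P2) finishes the proof.
\end{proof}

\section{A perfect sampling algorithm for a window}\label{S:algo}

The algorithm maintains a cluster $S\supset I$, stored as $S\setminus I$, and a list of \emph{explicit} particles on $\partial I$. It also maintains a set $V\subset\partial I$ and a number $\tau\in[0,1]$. These represent a Poisson process of \emph{implicit} particles, of intensity $\tau\mu$ on $\partial I\setminus V$, which is not generated.

To \emph{abort} means to generate all remaining and set-aside particles from their conditional laws, simulate them directly in the order \eqref{order} below, and output the intersection of the cluster with~$Z$.

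\begin{enumerate}
\item[1.] With probability $\eta_0$, try to plant atypical capacities. If a value is returned, compute $A(t)$ by Proposition~\ref{P:cap}, output $A(t)\cap Z$, and stop.

\item[2.] Draw $N_0\sim\mathrm{Poisson}(t^{-q})$. If $N_0>0$, draw typical capacities on all of~$I$. Place each of $N_0$ particles at $z$ with probability $t^qH_I\pi(z)$, and drop it otherwise. Add a Poisson process of intensity~$\mu$, simulate directly from $I$, output the result on~$Z$, and stop.

\item[3.] Set $S\leftarrow I$, $V\leftarrow\emptyset$, $\tau\leftarrow1$, $j\leftarrow0$, and $Z_0\leftarrow Z\cap(B\setminus I)$. There are no explicit particles yet.

\item[4.] Add to $V$ all sites of $\partial I$ within distance $\kappa^{100}|Z_j|$ of $Z_j$. Make the particles on the new sites explicit, using (S1) thinned by~$\tau$. Let each explicit particle walk until it settles or stands on $\partial I\setminus V$.

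Abort as soon as $S\not\subset B_{R+2\kappa^8}$, or some site holds more than $\kappa^{19}$ explicit particles (counting those set aside), or $j+1>L/2$.

\item[5.] Regard the remaining particles as having independent walks and independent uniform labels in $[0,1]$. A \emph{visitor} is a particle whose trace meets~$Z_j$. Find the explicit visitors by drawing their traces. Find the implicit ones by (S2), thinned by $\tau$ and restricted to starting points outside~$V$.

\item[6.] If there is no visitor, set aside all remaining particles as \emph{batch $j$}, put $k\leftarrow j$, and go to step~7.

Otherwise let $s$ be the largest label of a visitor. Remove that particle, call it \emph{visitor $j$}, and store its trace. Set aside the particles with labels above $s$ as batch~$j$. Forget all other traces, and all labels below~$s$. Let $Z_{j+1}$ consist of $Z_j$ and the sites of the stored trace. Set $\tau\leftarrow s\tau$ and $j\leftarrow j+1$, and return to step~4.

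\item[7.] Set $S'\leftarrow S$. For $j=k-1,\dots,0$, add to $S'$ the first site of the trace of visitor $j$ that is not in~$S'$. Abort if there is no such site, or if it lies outside $B_{R+2\kappa^8}$.

\item[8.] Let $F$ be the event that some particle escapes when batches $k,\dots,0$ are released into~$S'$. With probability $2^{-L/4}$, try to plant~$F$. If a value is returned, abort using the planted particles and walks. Otherwise output $S'\cap Z$.
\end{enumerate}

We record one estimate first. At step~5, every remaining particle is at distance more than $D=\kappa^{100}|Z_j|$ from $Z_j$. Each site carries at most $2\kappa^{19}$ particles on average. A walk from $z$ hits $x$ before leaving $B$ with probability at most $G_B(x,z)$. So \eqref{far} gives, conditionally on the past,
\begin{equation}\label{half}
\EE[\text{number of visitors}]\le2\kappa^{19}|Z_j|\cdot C\kappa^{80}/D\le\tfrac12 .
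\end{equation}
(If $Z_j$ is empty there are no visitors.)

\begin{proposition}\label{P:correct}
Step~8 can be carried out, and the output has exactly the law of $A(t)\cap Z$.
\end{proposition}

\begin{proof}
Step~1 accounts exactly for atypical capacities. For typical ones, Corollary~\ref{C:cox} and Proposition~\ref{P:source} show that the cluster has law $\IDLA(I,\mu+H_I\pi)$. Step~2 obtains the particles of intensity $H_I\pi$ by thinning. Since $N_0$ is independent of the capacities, it remains to show that, given~$\lambda$, steps 3--8 sample $\IDLA(I,\mu)$ on~$Z$.

By the abelian property, step~4 does not change the law of the cluster that the current particles will produce. For the same reason, we may then release the remaining particles in increasing order of label.

Reveal those particles in \emph{decreasing} order of label. The label $s$ is a stopping time for this exploration. Hence the particles below $s$ have unconditioned independent walks, and the implicit ones among them form a Poisson process of intensity $s\tau\mu$ on $\partial I\setminus V$. This is the system passed to the next round. Independently of it, batch~$j$ consists of the particles above $s$, conditioned on all their traces missing~$Z_j$. The effect of visitor~$j$ and batch~$j$ depends on the earlier particles only through the cluster that those produce. We may therefore rearrange the earlier particles again.

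By induction, a cluster of law $\IDLA(I,\mu)$ is obtained by releasing into $S$, in order,
\begin{equation}\label{order}
\text{batch }k,\ \ \text{visitor }k-1,\ \ \text{batch }k-1,\ \ \dots,\ \ \text{visitor }0,\ \ \text{batch }0 .
\end{equation}
Here the batches are independent and conditioned as described, and walks continue freely after leaving~$B$. If we abort in step~4, the current unconditioned particles take the place of batch~$k$. So every abort in steps 4 and~7 gives the correct law.

Now consider step~8, and first drop the conditioning on the batches. Their implicit particles have total intensity at most $\mu\le\kappa^{10}$. By (P1), the event that a given site holds more than $\kappa^{19}$ of them is $2^{-L}$-plantable. When no site does, Proposition~\ref{P:escape} applies. By (P2), $F$ is $2t^22^{-L}$-plantable. By \eqref{half}, the conditioning event has probability at least $2^{-(k+1)}\ge2^{-L/2}$, and this probability is computable from hitting probabilities. By (P3), $F$ is $2^{-L/4}$-plantable under the conditional law.

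Step~8 thus treats $F$ exactly. It remains to check that, off $F$, the cluster \eqref{order} meets $Z$ in $S'\cap Z$. Follow \eqref{order} particle by particle, alongside the run of the batches from~$S'$. By induction, the first cluster stays inside the second, no particle escapes, and each visitor settles where step~7 puts it. The last assertion holds because the trace of visitor~$j$ lies in $Z_{j+1}$, which batches $k,\dots,j+1$ never touch. Finally, no batch particle settles in $Z_0$ or outside~$B$.
\end{proof}

\section{A bound on the running time}\label{S:time}

\begin{theorem}\label{T:main}
For every $d\ge2$ there is a constant $C$ with the following property. Given $t\ge3$ and a finite nonempty $Z\subset\ZZ^d$, the algorithm of Section~\ref{S:algo} (replaced by direct simulation for bounded~$t$) returns a set with exactly the law of $A(t)\cap Z$. Its expected number of operations is at most
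\[
C\,(|Z|\log t)^C .
\]
\end{theorem}

\begin{proof}
Exactness is Proposition~\ref{P:correct}. We first show that a slow routine is called with negligible probability. For steps 1, 2, and~8 this is built into the algorithm. There are three other ways to abort.

\emph{Too many rounds.} By \eqref{half}, each round is the last with conditional probability at least $\frac12$. So more than $L/2$ rounds are needed with negligible probability.

\emph{A site too far out.} The cluster \eqref{order} has the law of $A(t)$ conditioned on an event of probability at least $\frac12$. Outside a negligible event, $|A(t)|\le t+L\sqrt t$. By the outer bound, the cluster then lies in $B_{r+\kappa^8}=B_{R+2\kappa^8}$, again outside a negligible event. When it does, $S$ lies there too and no particle escapes in \eqref{order}. Step~7 then finds the true settling sites and does not abort.

\emph{A crowded site.} The successive walks of a particle in step~4 join up into an initial part of one simple random walk, and these walks are independent. While $S\subset B_{R+2\kappa^8}$, a particle can be at $z$ only if its walk hits $z$ before leaving that ball. By Proposition~\ref{P:source}(a) and \eqref{visits}, the number of such particles is dominated by a Poisson variable of mean $C\kappa^{18}$. It exceeds $\kappa^{19}$ at some site with negligible probability.

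Since $|A(t)|$ is Poisson with mean $t$, the slow routines contribute $O(1)$ to the expected cost.

In round $j$, the number of sites examined and the expected number of new explicit particles are at most $(|Z_j|\log t)^C$. Each site and each particle costs polylog expected time, apart from operations on stored lists, by Proposition~\ref{P:reverse} and \eqref{moves}.

The number of moves of every simulated walk has a geometric tail on a polylog scale. Hence all stored traces have polylog length, except with probability smaller than every power of~$1/t$. Since $|Z_j|\le|B|\le Ct$ always, this exception contributes $o(1)$. Otherwise $|Z_j|$ is at most $|Z|$ plus a polylog term in each of the at most $L/2$ rounds. The bound follows.
\end{proof}

\section{Related work}\label{S:lit}

Problem \eqref{obstacle} describes the divisible sandpile of Levine and Peres~\cite{LP}, with random capacities in place of unit ones. Proposition~\ref{P:cap} is the usual construction of a jump process from exponential clocks, read in that language. Our function $U$ plays the role of the approximate odometer of Friedrich and Levine~\cite{FL}. Their algorithm and that of~\cite{BKPPT} are the closest earlier work; both produce the entire cluster.

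Summarizing a cube by polynomial moments is the idea behind the fast multipole method~\cite{GR}. Here the moments are sampled without generating the charges. Deciding in advance whether a small residual is needed, as in step~2, follows the multigamma coupler of Murdoch and Green~\cite{MG}.

Local access to very large random objects was studied by Goldreich, Goldwasser, and Nussboim~\cite{GGN} and by Biswas, Rubinfeld, and Yodpinyanee~\cite{BRY}. Anand and Jerrum~\cite{AJ} sample windows of spin systems exactly, by a recursion that rests on strong spatial mixing. In our setting the bound \eqref{far} on distant influence decays only like $1/D$. This suffices because a failed round adds a single path to the window. Our set $Z$ must be named in advance, and we have not shown that a sequence of adaptively chosen windows can be answered consistently at the same cost.

\begin{thebibliography}{99}

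\bibitem{AJ} K.~Anand and M.~Jerrum. Perfect sampling in infinite spin systems via strong spatial mixing. \emph{SIAM J. Comput.} \textbf{51} (2022).

\bibitem{AG} A.~Asselah and A.~Gaudilli\`ere. From logarithmic to subdiffusive polynomial fluctuations for internal DLA and related growth models. \emph{Ann. Probab.} \textbf{41} (2013).

\bibitem{BRY} A.~S. Biswas, R.~Rubinfeld, and A.~Yodpinyanee. Local access to huge random objects through partial sampling. \emph{Proc. ITCS} (2020).

\bibitem{BKPPT} K.~Bringmann, F.~Kuhn, K.~Panagiotou, U.~Peter, and H.~Thomas. Internal DLA: efficient simulation of a physical growth model. \emph{Proc. ICALP} (2014).

\bibitem{Devroye} L.~Devroye. \emph{Non-Uniform Random Variate Generation}. Springer, 1986.

\bibitem{DF} P.~Diaconis and W.~Fulton. A growth model, a game, an algebra, Lagrange inversion, and characteristic classes. \emph{Rend. Sem. Mat. Univ. Pol. Torino} \textbf{49} (1991).

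\bibitem{FL} T.~Friedrich and L.~Levine. Fast simulation of large-scale growth models. \emph{Random Struct. Alg.} \textbf{42} (2013).

\bibitem{GGN} O.~Goldreich, S.~Goldwasser, and A.~Nussboim. On the implementation of huge random objects. \emph{SIAM J. Comput.} \textbf{39} (2010).

\bibitem{GR} L.~Greengard and V.~Rokhlin. A fast algorithm for particle simulations. \emph{J. Comput. Phys.} \textbf{73} (1987).

\bibitem{Hoeffding} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} \textbf{58} (1963).

\bibitem{JLS2} D.~Jerison, L.~Levine, and S.~Sheffield. Logarithmic fluctuations for internal DLA. \emph{J. Amer. Math. Soc.} \textbf{25} (2012).

\bibitem{JLSd} D.~Jerison, L.~Levine, and S.~Sheffield. Internal DLA in higher dimensions. \emph{Electron. J. Probab.} \textbf{18} (2013).

\bibitem{KLM} R.~M. Karp, M.~Luby, and N.~Madras. Monte-Carlo approximation algorithms for enumeration problems. \emph{J. Algorithms} \textbf{10} (1989).

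\bibitem{KM} W.~S. Kendall and J.~M{\o}ller. Perfect simulation using dominating processes on ordered spaces, with application to locally stable point processes. \emph{Adv. Appl. Probab.} \textbf{32} (2000).

\bibitem{Lawler} G.~F. Lawler. \emph{Intersections of Random Walks}. Birkh\"auser, 1991.

\bibitem{LBG} G.~F. Lawler, M.~Bramson, and D.~Griffeath. Internal diffusion limited aggregation. \emph{Ann. Probab.} \textbf{20} (1992).

\bibitem{LP} L.~Levine and Y.~Peres. Strong spherical asymptotics for rotor-router aggregation and the divisible sandpile. \emph{Potential Anal.} \textbf{30} (2009).

\bibitem{MD} P.~Meakin and J.~M. Deutch. The formation of surfaces by diffusion limited annihilation. \emph{J. Chem. Phys.} \textbf{85} (1986).

\bibitem{MM} C.~Moore and J.~Machta. Internal diffusion-limited aggregation: parallel algorithms and complexity. \emph{J. Statist. Phys.} \textbf{99} (2000).

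\bibitem{MG} D.~J. Murdoch and P.~J. Green. Exact sampling from a continuous state space. \emph{Scand. J. Statist.} \textbf{25} (1998).

\bibitem{PW} J.~G. Propp and D.~B. Wilson. Exact sampling with coupled Markov chains and applications to statistical mechanics. \emph{Random Struct. Alg.} \textbf{9} (1996).

\end{thebibliography}

\end{document}
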